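\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}

\title[Weak limits of determinants of positive matrix fields]{Weak limits of determinants of positive matrix fields via a linear elliptic equation}
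\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{A_k\}_k$ be a weakly convergent sequence of symmetric, positive semi-definite matrix fields on $\T^n$ whose divergences are bounded as measures. De Rosa and Tione \cite{DRT} described the measure generated by ${\det}^{\frac1{n-1}}(A_k)$. Its density is at most ${\det}^{\frac1{n-1}}(A)$, where $A$ is the weak limit, and if $A\in L^{\frac n{n-1}}$ its singular part consists of atoms controlled by those generated by $|\dv A_k|$. We derive both statements from one weighted inequality, which we prove with a linear elliptic equation and the area formula. The argument needs no Monge-Amp\`ere equation, optimal transport, blow-up or differentiation of measures, and it does not assume Serre's inequality. It also allows weak-$*$ convergence of the fields and gives the best constant for the atoms.
\end{abstract}

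\maketitle

\noindent{\sc MSC (2020): 15B48, 35J15, 49J45.}

\section{Introduction}

A bound on the divergence of a positive matrix field has strong consequences for its determinant. Let $n\ge2$, let $\Sym^+(n)$ be the cone of symmetric positive semi-definite $n\times n$ matrices, and put
\[
X_p\doteq\{A\in L^p(\T^n;\Sym^+(n)):\dv A\in\M(\T^n;\R^n)\},\qquad
\D(A)\doteq\int_{\T^n}{\det}^{\frac1{n-1}}(A)\,dx .
\]
D. Serre \cite{SER} discovered that $\D$ is finite on $X_1$, although its integrand is homogeneous of degree
\[
q\doteq\frac n{n-1}>1,
\]
and that it satisfies a Jensen inequality on divergence-free fields. See \cite{SER2,GRS} for extensions. De Rosa, Serre and Tione \cite{USC} then proved that $\D$ is weakly upper semicontinuous on $X_p$ exactly when $p>q$. Here $A_k\rightharpoonup A$ in $X_p$ means that $A_k\rightharpoonup A$ in $L^p$ and $\dv A_k\weak\dv A$ as measures.

The main result of De Rosa and Tione \cite{DRT} describes what remains true for $p\le q$, and our purpose is to give a short proof of it. We work with sequences $\{A_k\}_k\subset X_1$ such that
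\begin{equation}\label{H}
\sup_k\|\dv A_k\|_{\M}<+\infty,\qquad A_k\,dx\weak A\,dx+A^s,\qquad
{\det}^{\frac1{n-1}}(A_k)\,dx\weak\mu=h\,dx+\mu^s,
\end{equation}
where $A^s$ and $\mu^s$ are singular with respect to the Lebesgue measure. If $A_k\rightharpoonup A$ in $X_1$, as in \cite{DRT}, the first two conditions hold with $A^s=0$.

\begin{Teo}[The Lebesgue part]\label{t:leb}
Assume \eqref{H}. Then
\[
h(x)\le{\det}^{\frac1{n-1}}(A(x))\quad\text{for a.e. }x\in\T^n.
\]
In particular, $\lim_k\D(A_k)\le\D(A)$ whenever $\mu^s=0$.
\end{Teo}

\begin{Teo}[The singular part]\label{t:sing}
Assume \eqref{H} with $A^s=0$ and $A\in L^q$. Suppose that $|\dv A_k|\weak\nu$, and let $\{x_i\}_i$ be the at most countable set of atoms of $\nu$. Then, for a constant $C(n)$ depending only on $n$,
\begin{equation}\label{atoms}
\mu^s\le C(n)\sum_i\nu(\{x_i\})^{\frac n{n-1}}\delta_{x_i}.
\end{equation}
\end{Teo}

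These statements contain \cite[Thms. 1.3 and 1.5]{DRT}. In the second of those, the hypothesis is that the weak $L^1$ limit $w$ of $|A_k|$ belongs to $L^q$. This implies ours, because $|A|\le w$. Moreover, $\nu$ and its singular part have the same atoms. The two theorems together yield the full description \cite[Cor. 1.7]{DRT}.

\begin{Cor}\label{c:full}
Let $A_k\rightharpoonup A$ in $X_1$ with $A\in L^q$, and let $|\dv A_k|\weak\nu$. Every weak-$*$ limit point $\mu$ of ${\det}^{\frac1{n-1}}(A_k)\,dx$ satisfies
\[
\mu\le{\det}^{\frac1{n-1}}(A)\,dx+C(n)\sum_i\nu(\{x_i\})^{\frac n{n-1}}\delta_{x_i}.
\]
If $\nu$ has no atoms, then $\limsup_k\D(A_k)\le\D(A)$.
\end{Cor}

In \cite{DRT} the two parts have separate proofs. For the first, following \cite{USC}, the sequence is blown up at a Lebesgue point and glued to a constant matrix. A periodic Monge-Amp\`ere equation is solved for each of the resulting fields by Y. Y. Li's theorem \cite{YAN}. The solutions are then estimated through the minors of $A_k$ and followed through several limits. The second part combines Serre's inequality on balls, proved in \cite{SER} by optimal transport, with differentiation and asymptotic doubling of Radon measures.

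Let us describe what replaces these arguments. If $S\in\Sym^+(n)$ has determinant one, the arithmetic-geometric mean inequality gives, for any positive matrix field $M$ and any weight $\rho\ge0$,
\[
n\int_{\T^n}(\rho\det M)^{\frac1n}\,dx\le\|\rho\|_{L^\infty}^{\frac1n}\int_{\T^n}\tr(SM)\,dx.
\]
Proposition \ref{p:main} says that, after adding an arbitrarily small multiple of $\|\dv M\|_{\M}$ to the last integral, we may replace $\|\rho\|_{L^\infty}$ by a smaller quantity which is \emph{continuous under weak-$*$ convergence} of $\rho$. We can therefore take $\rho$ to be a continuous function times ${\det}^{\frac1{n-1}}(A_k)$ and let $k\to\infty$ directly. Letting that function approximate $1/h$ gives Theorem \ref{t:leb}. The same inequality and a covering argument give Theorem \ref{t:sing}.

Several ingredients come from earlier work. We use the Alexandrov-Bakelman-Pucci method as in X. Cabr\'e's proof of the isoperimetric inequality, see \cite{CAB}. We also use S. Brendle's device of absorbing the first order term into the right hand side of the equation \cite{BRE,BRE2}. The closest application is by D. Pham \cite{PHA}, who proved Serre's inequality for smooth fields on bounded domains by this method. Contact sets of paraboloids appear in \cite{CAB2,SAV}, and the use of a free weight $\rho$ and a free matrix $S$ is taken from \cite[Sec. 2.1]{SER2}. That a reverse H\"older inequality forces a measure to be atomic is an idea of P.-L. Lions \cite{PLL}, also used in \cite{DRT}. What we have not found in the literature is the weakly continuous bound of Proposition \ref{p:main}, and its use in place of a blow-up.

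Section \ref{s:prel} lists the textbook facts we need, and Section \ref{s:ineq} proves the weighted inequality. The theorems are proved in Sections \ref{s:leb} and \ref{s:sing}. Subsection \ref{s:sharp}, which is not needed for the results above, identifies the best constant in \eqref{atoms}.

\section{Notation and technical preliminaries}\label{s:prel}

Functions on $\T^n=\R^n/\Z^n$ are regarded as periodic functions on $\R^n$, and integrals without a domain are over $\T^n$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean product and norm of vectors and matrices, and $(\dv M)_i=\sum_j\partial_jM_{ij}$. The variation of a measure $\sigma$ is $|\sigma|$, and $\|\sigma\|_{\M}\doteq|\sigma|(\T^n)$. The letter $C$ denotes constants depending only on $n$.

\subsection{A weak substitute for the $L^\infty$ norm}
For $K>0$ and a finite positive measure $\sigma$ on $\T^n$, set
\[
Z_K\doteq\Big\{\zeta:\T^n\to[0,\infty)\;:\;\int\zeta\,dx=1,\ \Lip(\zeta)\le K\Big\},\qquad
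N_K(\sigma)\doteq\sup_{\zeta\in Z_K}\int\zeta\,d\sigma .
\]
We abbreviate $N_K(\rho\,dx)$ to $N_K(\rho)$. Each $\zeta\in Z_K$ takes the value $1$, so $\zeta\le1+K\sqrt n$. Hence
\begin{equation}\label{N1}
N_K(\rho)\le\|\rho\|_{L^\infty}\qquad\text{and}\qquad N_K(\rho)\le(1+K\sqrt n)\|\rho\|_{L^1}.
\end{equation}
By Ascoli-Arzel\`a, $Z_K$ is compact in $C^0(\T^n)$. A weakly-$*$ convergent sequence of measures is bounded, so it converges uniformly on compact sets of test functions. Thus
\begin{equation}\label{N2}
\sigma_k\weak\sigma\quad\Longrightarrow\quad N_K(\sigma_k)\to N_K(\sigma).
\end{equation}

\subsection{Linear equations and the area formula}\label{s:tools}
Let $M$ be a smooth field of symmetric positive definite matrices on $\T^n$, and let $F$ be a Lipschitz function with zero mean. Then $\dv(MDu)=F$ has a solution $u\in C^2(\T^n)$. This follows from the Lax-Milgram lemma and interior regularity \cite[Thms. 8.8 and 9.19]{GT}.

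If $T:\T^n\to\T^n$ is $C^1$, $\Gamma\subset\T^n$ is compact and $\zeta\ge0$ is Borel, the area formula \cite[Sec. 3.3]{EVG} gives
\begin{equation}\label{area}
\int_{T(\Gamma)}\zeta\,dy\le\int_\Gamma\zeta(T(x))\,|\det DT(x)|\,dx.
\end{equation}

\subsection{Linear algebra facts}
For $X,Y\in\Sym^+(n)$, the arithmetic-geometric mean inequality for the eigenvalues of $X^{1/2}YX^{1/2}$ reads
\begin{equation}\label{amgm}
n(\det X\det Y)^{\frac1n}\le(X,Y).
\end{equation}
Let $\mathcal S\doteq\{S\in\Sym^+(n):\det S=1\}$. Then
\begin{equation}\label{inf}
\inf_{S\in\mathcal S}(S,X)=n\,{\det}^{\frac1n}(X),\qquad\forall X\in\Sym^+(n).
\end{equation}
One inequality is \eqref{amgm}. For the other, take $S={\det}^{\frac1n}(X+t\Id)\,(X+t\Id)^{-1}$ and let $t\to0^+$.

\section{A weighted determinant inequality}\label{s:ineq}

\begin{prop}\label{p:main}
Let $S\in\mathcal S$, $P\doteq S^{1/2}$ and $\eps>0$. There is $K=K(n,S,\eps)$ such that, for every $M\in X_1$ and every non-negative $\rho\in L^1(\T^n)$,
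\begin{equation}\label{main}
n\int(\rho\det M)^{\frac1n}\,dx\le N_K(\rho)^{\frac1n}\left(\int(S,M)\,dx+\eps\|P\dv M\|_{\M}\right).
\end{equation}
\end{prop}

\begin{proof}
We show that one can take
\[
K\doteq\frac{|P|}m,\qquad\text{where}\quad m\doteq\int_{[-\frac12,\frac12]^n}(\eps-|Pz|)_+\,dz>0.
\]
We may assume that $M$ and $\rho$ are smooth, with $M$ positive definite and $\rho>0$. Indeed, let $\eta_t$ be a standard mollifier. Then $M\star\eta_t+t\Id$ and $\rho\star\eta_t+t$ converge to $M$ and $\rho$ in $L^1$, and a.e. along a sequence $t\to0^+$. Mollification does not increase $\|P\dv M\|_{\M}$, so \eqref{main} passes to the limit by Fatou's lemma and \eqref{N2}.

\medskip
\noindent\fbox{\textbf{Step 1:} the linear equation.}
\medskip

Define $c>0$ by
\[
c\,n\int(\rho\det M)^{\frac1n}\,dx=\int(S,M)\,dx+\eps\int|P\dv M|\,dx.
\]
Then \eqref{main} is the assertion that $c^nN_K(\rho)\ge1$. The right hand side of the equation
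\begin{equation}\label{pde}
\dv(MDu)=c\,n(\rho\det M)^{\frac1n}-(S,M)-\eps|P\dv M|
\end{equation}
is Lipschitz and has zero mean, so there is a solution $u\in C^2(\T^n)$. Adding a constant, we assume that $\min u=u(x_0)=0$.

\medskip
\noindent\fbox{\textbf{Step 2:} the contact set.}
\medskip

Set
\[
T(x)\doteq x+S^{-1}Du(x),\qquad d(y)\doteq\min_{x\in\R^n}\sqrt{2u(x)+|P(x-y)|^2}.
\]
The map $T$ commutes with integer translations, so it defines a $C^1$ map of $\T^n$ into itself. The function $d$ is periodic and satisfies $d(y)\le|P(y-x_0)|$. It is $|P|$-Lipschitz, being a minimum of $|P|$-Lipschitz functions of $y$. Consider the closed periodic set
\[
\Gamma\doteq\big\{x\;:\;S+D^2u(x)\ge0,\quad|P(T(x)-x)|\le\eps,\quad d(x)\le d(T(x))\big\},
\]
which we view as a compact subset of $\T^n$. We claim that
\begin{equation}\label{contact}
\{d<\eps\}\subset T(\Gamma)\qquad\text{and}\qquad0\le\det DT\le c^n\rho\quad\text{on }\Gamma.
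\end{equation}

Let $d(y)<\eps$, and let $x$ attain the minimum defining $d(y)$. The first and second order conditions at $x$ give $y=T(x)$ and $S+D^2u(x)\ge0$. Since $u\ge0$, we have $|P(y-x)|\le d(y)<\eps$. Finally, $d(x)\le\sqrt{2u(x)}\le d(y)$. Thus $x\in\Gamma$, which proves the inclusion.

On $\Gamma$ we have $|(\dv M,Du)|=|(P\dv M,P(T(x)-x))|\le\eps|P\dv M|$. By the symmetry of $M$, $\dv(MDu)=(M,D^2u)+(\dv M,Du)$. Hence \eqref{amgm} and \eqref{pde} give, on $\Gamma$,
\[
n\big(\det M\,\det(S+D^2u)\big)^{\frac1n}\le(M,S+D^2u)\le c\,n(\rho\det M)^{\frac1n}.
\]
As $\det M>0$ and $\det DT=\det(S+D^2u)$, the claim follows.

\medskip
\noindent\fbox{\textbf{Step 3:} the test function.}
\medskip

Let $\zeta\doteq(\eps-d)_+$. By \eqref{contact}, $\zeta$ vanishes outside $T(\Gamma)$. By the last condition defining $\Gamma$, $\zeta\circ T\le\zeta$ on $\Gamma$. Therefore \eqref{area} and \eqref{contact} yield
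\[
\int\zeta\,dy\le\int_\Gamma\zeta(T(x))\det DT(x)\,dx\le c^n\int\zeta\rho\,dx .
\]
The function $\zeta$ is $|P|$-Lipschitz, and $\int\zeta\,dy\ge m$ because $\zeta(y)\ge(\eps-|P(y-x_0)|)_+$. So $\zeta/\int\zeta\,dy$ belongs to $Z_K$, and $c^nN_K(\rho)\ge1$.
\end{proof}

A first consequence is a version of Serre's inequality.

\begin{Cor}\label{c:serre}
Every $M\in X_1$ satisfies
\begin{equation}\label{serre}
\D(M)^{\frac1q}\le C\left(\int\tr M\,dx+\|\dv M\|_{\M}\right).
\end{equation}
\end{Cor}

\begin{proof}
Use \eqref{main} with $S=\Id$, $\eps=1$ and $\rho=\min\{{\det}^{\frac1{n-1}}(M),j\}$. Since $\rho\le(\rho\det M)^{\frac1n}$, the second bound in \eqref{N1} shows that $(\int\rho\,dx)^{1-\frac1n}$ is at most the right hand side of \eqref{serre}. Now let $j\to\infty$.
\end{proof}

\section{The Lebesgue part}\label{s:leb}

\begin{proof}[Proof of Theorem \ref{t:leb}]
Write $f_k\doteq{\det}^{\frac1{n-1}}(A_k)$. Fix $S\in\mathcal S$, $\eps>0$ and a smooth function $\varphi\ge0$, and let $P$ and $K$ be as in Proposition \ref{p:main}. By \eqref{H}, $\{A_k\}_k$ is bounded in $L^1$. Since $\dv(\varphi A_k)=\varphi\dv A_k+A_kD\varphi$, the number $L\doteq\sup_k\|P\dv(\varphi A_k)\|_{\M}$ is finite. It does not depend on $\eps$.

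Given a continuous $g\ge0$, apply \eqref{main} with $M=\varphi A_k$ and $\rho=g^nf_k$, so that $(\rho\det M)^{\frac1n}=\varphi gf_k$. Letting $k\to\infty$ and using \eqref{N2}, we obtain
\begin{equation}\label{limit}
n\int\varphi g\,d\mu\le N_K(g^n\mu)^{\frac1n}\left(\int\varphi\,(S,A)\,dx+\int\varphi\,d(S,A^s)+\eps L\right).
\end{equation}
Both sides are continuous with respect to $g\in L^n(\mu)$, again by \eqref{N2}. By density, \eqref{limit} holds for every non-negative $g\in L^n(\mu)$.

Let $E_0$ be a Lebesgue null Borel set on which $\mu^s$ is concentrated, and let $G\doteq\{0<h<\infty\}\setminus E_0$. Choose $g=h^{-\frac1n}$ on $G$ and $g=0$ elsewhere. Then $g^n\mu=\mathbf 1_G\,dx$, so $g\in L^n(\mu)$ and $N_K(g^n\mu)\le1$, whatever the value of $K$. Moreover $g\mu=h^{\frac1q}\,dx$. Inserting this in \eqref{limit} and letting $\eps\to0^+$ gives
\[
n\int\varphi\,h^{\frac1q}\,dx\le\int\varphi\,(S,A)\,dx+\int\varphi\,d(S,A^s).
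\]
Since $\varphi\ge0$ is arbitrary and $A^s$ is singular, $nh^{\frac1q}\le(S,A)$ a.e. Outside one null set this holds for all $S$ in a countable dense subset of $\mathcal S$. By \eqref{inf}, $h^{\frac1q}\le{\det}^{\frac1n}(A)$ a.e., which is the required bound. The last assertion follows from $\D(A_k)\to\mu(\T^n)$.
\end{proof}

\section{The singular part in the critical case}\label{s:sing}

\subsection{Proof of Theorem \ref{t:sing}}\label{s:proofsing}
We first obtain an estimate on balls, which is also the starting point of \cite[Sec. 4]{DRT}, and then sum it over a covering. Put $v\doteq(\tr A)^q\in L^1(\T^n)$.

\medskip
\noindent\fbox{\textbf{Step 1:} the estimate on balls.}
\medskip

Let $x\in\T^n$ and $0<R<\frac18$. Take $\varphi\in C^\infty_c(B_{2R}(x))$ with $0\le\varphi\le1$, $\varphi=1$ on $B_R(x)$ and $|D\varphi|\le2/R$. Apply \eqref{serre} to $\varphi A_k$, use $|A_kD\varphi|\le|D\varphi|\tr A_k$ and let $k\to\infty$:
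\[
\left(\int\varphi^q\,d\mu\right)^{\frac1q}\le C\int(\varphi+|D\varphi|)\tr A\,dy+C\int\varphi\,d\nu .
\]
The $L^n$ norm of $\varphi+|D\varphi|$ is at most $C$. Hence H\"older's inequality gives
\begin{equation}\label{ball}
\mu(B_R(x))\le C\int_{B_{2R}(x)}v\,dy+C\,\nu(B_{2R}(x))^q .
\end{equation}
Letting $R\to0^+$, we find $\mu(\{x\})\le C\nu(\{x\})^q$ for every $x$. It remains to show that $\mu^s$ is concentrated on $\{x_i\}_i$.

\medskip
\noindent\fbox{\textbf{Step 2:} there is no other singular mass.}
\medskip

By inner regularity, it suffices to prove that $\mu(E)=0$ for every compact Lebesgue null set $E$ containing no atom of $\nu$. Let $\{y_j\}_j$ be a maximal subset of $E$ with mutual distances at least $R$. The balls $B_R(y_j)$ cover $E$. The balls $B_{R/2}(y_j)$ are disjoint, so by comparing volumes no point lies in more than $5^n$ of the balls $B_{2R}(y_j)$. Summing \eqref{ball} over $j$ gives
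\[
\mu(E)\le C\int_{\{\dist(\cdot,E)<2R\}}v\,dy+C\,\nu(\T^n)\sup_{y\in E}\nu(B_{2R}(y))^{q-1}.
\]
As $R\to0^+$, the integral tends to $\int_Ev\,dy=0$. The supremum also tends to zero. Otherwise there would be balls centered in $E$, with radii tending to zero and $\nu$-measure bounded below by a positive constant, and a limit point of their centers would be an atom of $\nu$ in $E$. Thus $\mu(E)=0$. \qed

\subsection{Proof of Corollary \ref{c:full}}
The bound on $\mu$ follows from Theorems \ref{t:leb} and \ref{t:sing}, applied to a subsequence. By \eqref{serre}, $\{\D(A_k)\}_k$ is bounded, so some limit point $\mu$ satisfies $\mu(\T^n)=\limsup_k\D(A_k)$. If $\nu$ has no atoms, then $\mu(\T^n)\le\D(A)$. \qed

\subsection{The best constant in Theorem \ref{t:sing}}\label{s:sharp}
The same proof gives a sharp, affine invariant bound for the atoms. Let $\omega_n$ be the volume of the unit ball.

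\begin{Cor}\label{c:sharp}
Under the assumptions of Theorem \ref{t:sing}, let $P\in\mathrm{SL}(n)$ and suppose that $|P\dv A_k|\weak\nu_P$ along a subsequence. Then
\begin{equation}\label{sharp}
\mu^s\le\big(n\omega_n^{1/n}\big)^{-\frac n{n-1}}\sum_i\nu_P(\{x_i\})^{\frac n{n-1}}\delta_{x_i}.
\end{equation}
\end{Cor}

\begin{proof}
Put $S\doteq P^TP$. Since $|Pz|=|S^{1/2}z|$, we may assume $P=S^{1/2}$. Fix $\eps$ so small that the ellipsoid $\{|Pz|<\eps\}$ lies in $(-\frac12,\frac12)^n$. In the proof of Proposition \ref{p:main}, the set $\{d<\eps\}$ contains a translate of this ellipsoid. Hence \eqref{contact}, together with \eqref{area} for $\zeta=1$, gives $\omega_n\eps^n\le c^n\int\rho\,dx$. So \eqref{main} also holds with $\omega_n^{-1}\eps^{-n}\int\rho\,dx$ in place of $N_K(\rho)$, first for smooth data and then in general by the same approximation. The proof of Corollary \ref{c:serre} now yields
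\[
n\omega_n^{1/n}\,\D(M)^{\frac1q}\le\frac1\eps\int(S,M)\,dx+\|P\dv M\|_{\M},\qquad\forall M\in X_1 .
\]
Using this instead of \eqref{serre} in Step 1 of Subsection \ref{s:proofsing}, we get
\[
n\omega_n^{1/n}\,\mu(B_R(x_i))^{\frac1q}\le C(n,P)\left(\int_{B_{2R}(x_i)}v\,dy\right)^{\frac1q}+\nu_P(B_{2R}(x_i)).
\]
Let $R\to0^+$ and recall that $\mu^s$ is concentrated on $\{x_i\}_i$.
\end{proof}

The constant is attained by the concentrating example of \cite{USC}. For $A_k=k^{n-1}\mathbf 1_{B_{1/k}(0)}\Id$ one has $\mu=\omega_n\delta_0$ and $\nu=n\omega_n\delta_0$, which gives equality in \eqref{sharp} with $P=\Id$.

Estimate \eqref{sharp} is the refinement \cite[Cor. 4.2]{DRT} with an explicit constant. As in \cite[Cor. 4.3]{DRT}, it shows that one component of the divergence is enough to exclude concentration. Suppose that $e$ is a unit vector and that, along a subsequence, $|(\dv A_k,e)|\weak\alpha$ with $\alpha$ free of atoms. For $P=t^{1-n}e\otimes e+t(\Id-e\otimes e)$, any limit $\nu_P$ along a further subsequence satisfies $\nu_P\le t^{1-n}\alpha+t\nu$. Hence $\nu_P(\{x_i\})\le t\,\nu(\{x_i\})$, and letting $t\to0^+$ in \eqref{sharp} gives $\mu^s=0$.

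\end{document}
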